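\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\ssw}{{\bf sw}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calv}{{\mathcal V}}
\newcommand{\x}{(X,0)}
\newcommand{\tx}{\tilde{X}}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\N{\mathbb N}

\begin{document}

\title{The Seiberg--Witten identities and the end curve condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\x$ be a normal surface singularity whose link $M$ is a rational homology
sphere, and let $(X_a,0)$ be its universal abelian cover. In \cite{Line},
extending \cite{SWI}, N\'emethi conjectured that the Seiberg--Witten invariants
of $M$ bound the equivariant geometric genera of $X_a$, and that all these
bounds are attained if $\x$ is $\Q$-Gorenstein. His main theorem
\cite[6.2]{Line} proves this for rational singularities. The inequalities hold
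for all almost rational singularities \cite[5.5]{Line}, \cite{NOSZ}. This class
contains the rational and the elliptic singularities, and those with
star-shaped graph.

Both parts of the conjecture fail in general, by Luengo-Velasco,
Melle-Hern\'andez and N\'emethi \cite{LMN}. On the other hand, following work
of Okuma and N\'emethi \cite{Ok,NO}, Braun and N\'emethi \cite{BN} proved all
the identities for the splice quotients of Neumann and Wahl \cite{NW05}. The
aim of this article is to prove the converse.

\medskip\noindent{\bf Main Theorem.} {\em Assume that some good resolution of
$\x$ has one of the following properties:
\begin{itemize}
\item[(i)] its graph is almost rational;
\item[(ii)] it satisfies the weak end curve condition of \cite{NN}: for each
end $e$ there is a function whose strict transform meets $E_e$ and no other
exceptional curve;
\item[(iii)] there is a function whose strict transform meets $E_v$ and no
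other exceptional curve, and all the nodes lie on a path starting at $v$.
\end{itemize}
Then, in the notation of section 2,
\begin{equation*}
p_g(X_a)\leq-\lambda(M)-\sum_{h\in H}\frac{(K+2r_h)^2+|\calv|}{8},\tag{$*$}
\end{equation*}
and the following statements are equivalent:
\begin{itemize}
\item[(1)] equality holds in $(*)$;
\item[(2)] the identities conjectured in \cite{Line} hold for all
$spin^c$-structures of $M$;
\item[(3)] $\x$ is a splice quotient.
\end{itemize}}

\medskip
In case (i) nothing is assumed about the analytic structure, so the theorem
determines all the almost rational singularities which satisfy the conjecture.
In case (ii) nothing is assumed about the graph. In each case one numerical
equality forces $X_a$ to be a complete intersection. The three cases are
instances of Theorem \ref{main}. Some hypothesis is necessary: in \ref{ex2} we
construct a Gorenstein singularity which satisfies (2) but not (3).

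The closest earlier converse that we know is due to Tomari and Watanabe
\cite{TW}. For star-shaped graphs they show that $p_g$ reaches its weighted
homogeneous value exactly when the graded ring of the central curve is normal.
We also start from the graded ring of one exceptional curve. We use the
equivariant value semigroups of \cite{NW10} (section 3) and a variant of
Okuma's additivity formula \cite{Ok} (section 4). The main step, in section 5,
carries the maximality of this graded ring from vertex to vertex until it
produces the end curves. Section 6 contains the theorem, its consequences and
two examples.

\section{Preliminaries}

\subsection{}\label{not}
Fix a good resolution $\tx\to X$, regarded as a germ along the exceptional curve
$E=\bigcup_{x\in\calv}E_x$. We allow $X$ to be smooth. The dual graph $\Gamma$
is a tree and $\delta_x$ denotes the valency of $x$. Ends have valency $1$ and
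nodes have valency $\geq3$. Let $L\subset L'$ be the lattices generated by the
$E_x$, resp.\ by the cycles $E_x^*$ with $(E_x^*,E_x)=-1$ and $(E^*_x,E_y)=0$
for $y\neq x$. Then $H:=L'/L=H_1(M,\Z)$. We write $m_x(l')$ for the coefficient
of $E_x$ in $l'$. All the numbers $m_x(E_y^*)$ are positive. Let $r_h$ be the
representative of $h\in H$ with coefficients in $[0,1)$, let $K$ be the
canonical class, and put $\chi(l')=-(l',l'+K)/2$. We put $\N=\Z_{\geq0}$.

The group $Pic(\tx)$ is torsion free. The natural line bundle $\calo(l')$ is the
unique line bundle with Chern class $l'$ such that some positive power of it is
defined by an exceptional cycle.

\subsection{The defect.}\label{defect}
Let $\ssw_{M,[k]}$ be the Seiberg--Witten invariant, in the version
$\ssw^{TCW}$ of \cite{Line}. Its sum over all $spin^c$-structures is the
Casson--Walker invariant $\lambda(M)$, normalized as in \cite{Line}. Set
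$$\fs(l'):=-\ssw_{M,[K+2l']}-\frac{(K+2l')^2+|\calv|}{8},\qquad
\dd_h(X):=\fs(r_h)-h^1(\calo(-r_h)),$$
and $\dd(X):=\sum_h\dd_h(X)$. If $[l']=h$ then
$\fs(l')=\fs(r_h)+\chi(l')-\chi(r_h)$.

The numbers $h^1(\calo(-r_h))$ are the equivariant geometric genera of $X_a$,
and the conjectured identities say that $\dd_h(X)=0$ for all $h$
\cite[5.6, 5.7]{Line}. The inequality $(*)$ says that $\dd(X)\geq0$. The defects
do not depend on the resolution, since a blow up with new curve $F$ replaces
$K+2r_h$ by its pull-back $\pm F$.

\subsection{Eigenfunctions.}\label{eig}
By \cite[3.7]{Line}, $\calo_{X_a,0}=\bigoplus_hR_h$ with
$R_h=H^0(\calo(-r_h))$. An {\em eigenfunction} is a non-zero element $f$ of some
$R_h$. Its divisor ${\rm div}(f^{|H|})/|H|$ on $\tx$ has the form $c(f)+C_f$.
Here $C_f$ is an effective integral divisor without exceptional components, and
$c(f)=\sum_x(C_f,E_x)E_x^*$ has class $h$. We put $m_x(f):=m_x(c(f))$ and
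$m_x(0):=\infty$. The non-zero sections of $\calo(-l')$ are the eigenfunctions
$f\in R_{[l']}$ with $c(f)\geq l'$.

An effective divisor without exceptional components is {\em $\Q$-principal} if
its image in $X$ is $\Q$-Cartier. Since $Pic(\tx)$ is torsion free, these are
exactly the divisors $C_f$. A {\em cut} of $E_x$ is a $\Q$-principal smooth disc
transversal to $E_x$ at a smooth point of $E$. The resolution satisfies the
{\em end curve condition} if every end has a cut. If $X$ is rational, then every
curve on $X$ is $\Q$-Cartier.

\subsection{The graded ring of a vertex.}\label{gr}
For $u\in\calv$ set $G(\Gamma,u):=L'/\langle E_x:x\neq u\rangle$, and let $g_x$
be the class of $E_x^*$. The map $l'\mapsto([l'],m_u(l'))$ embeds this group of
rank one into $H\times\Q$. We denote the second coordinate by $\deg$; thus
$\deg g_x>0$. For $d=(h,n)\in G(\Gamma,u)$ put
$$A^u_d:=\{f\in R_h:m_u(f)\geq n\}/\{f\in R_h:m_u(f)>n\}.$$
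The {\em weight} of an eigenfunction $f$ at $u$ is the class $d$ of $c(f)$, and
its {\em initial form} is its image in $A^u_d$. We consider the series
$$P_u(t):=\sum_d\dim A_d^u\cdot t^d,\qquad
Z_u(t):=\prod_{x\in\calv}(1-t^{g_x})^{\delta_x-2}=\sum_dz_u(d)\,t^d.$$
Such series are evaluated at a real number $0<t<1$ by $t^d\mapsto t^{\deg d}$.

\subsection{Known results.}\label{known} We will use the following theorems.

(a) If some good resolution satisfies the end curve condition, then $X$ is a
splice quotient. The minimal good resolution of a splice quotient satisfies this
condition. (This is the End Curve Theorem \cite{NW10}.)

(b) If $X$ is a splice quotient, e.g.\ if it is rational, then $\dd_h(X)=0$ for
all $h$ \cite{BN}.

(c) Assume that $\tx$ satisfies the end curve condition. For each end fix a cut
and an eigenfunction defining it (if $|\calv|=1$, take two disjoint cuts). Then,
for every $u$, the ring $A^u$ is spanned by the initial forms of the monomials
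in these eigenfunctions, and $P_u=Z_u$. See \cite[\S\S 3.1, 4.1, 4.3, 4.4]{NCL};
the first statement is also in \cite{Braun}.

(d) Let $B_i$ be the components of $\Gamma\setminus u$. For $l'\in L'$ let
$l'_i\in L'(B_i)$ be its cohomological restriction, and let $\fs_i$ be the
function $\fs$ of $B_i$. If all the numbers $-(l',E_x)$ are sufficiently large
and $l'$ has class $(h,n)\in G(\Gamma,u)$, then
$$\sum_{j\geq1}z_u(h,n-j)=\fs(l')-\sum_i\fs_i(l_i').$$
This is the surgery formula of \cite{BN} in the form given in
\cite[\S 3.3]{LNN}.

\section{Branches and their value semigroups}

\subsection{}\label{br}
A {\em branch} of a vertex $u$ is a component $B$ of $\Gamma\setminus u$. Its
{\em root} is the vertex $w\in B$ adjacent to $u$. Let $\tx_B$ be the germ of
$\tx$ along $\bigcup_{x\in B}E_x$, let $X_B$ be the singularity which it
resolves, and put $H_B=L'(B)/L(B)$. We denote the disc $E_u\cap\tx_B$ by $E_u$
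too.

Set $G_B:=G(B,w)\subset H_B\times\Q$, and let $\mu_B=(0,1)$ be the class of
$E_w$. Let $S_B\subset G_B$ be the monoid generated by the $g_e$, where $e$ runs
over the ends of $\Gamma$ lying in $B$. Put
$$Z_B(t):=\prod_{x\in B}(1-t^{g_x})^{\delta_x-2},$$
where the valencies are taken in $\Gamma$. The relations in $G_B$ are
$\sum_y(E_x,E_y)g_y=0$ for $x\in B\setminus w$. Reading them from the ends
towards the root, we see that $S_B$ generates the group $G_B$. Comparing the
relations, we also get
\begin{equation}\label{amalg}
G(\Gamma,u)=\Big(\Z g_u\oplus\bigoplus_BG_B\Big)\Big/\langle\mu_B-g_u\rangle_B,
\end{equation}
where $B$ runs over the branches of $u$.

Blowing up a point $E_x\cap E_y$ only adds a generator equal to $g_x+g_y$ (where
$g_u$ is to be read as $\mu_B$). Hence it does not change $G_B$, $\mu_B$, $S_B$
or $Z_B$. We refer to this operation as {\em blowing up an edge}.

\subsection{}\label{val}
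For an effective divisor $D$ on $\tx_B$ with no component in $E$, define
$$\nu_B(D):=\sum_{x\in B}(D,E_x)g_x+(D,E_u)\mu_B\in G_B.$$
It has positive degree unless $D=0$. The {\em value semigroup} $V_B$ consists of
the values of the $\Q$-principal divisors. If $D=C_f$ for an eigenfunction $f$
of $X_B$ of class $h$, then
\begin{equation}\label{order}
\nu_B(C_f)=\big(h,\ m_w(f)+(C_f,E_u)\big),
\end{equation}
and the second entry is the order of $f|_{E_u}$. In particular, $\mu_B\in V_B$
if and only if the image of $E_u$ in $X_B$ is a smooth curve. We call $B$
\begin{itemize}
\item {\em singular} if this curve is singular;
\item {\em trivial} if both this curve and $X_B$ are smooth;
\item {\em principal} if $E_u$ is $\Q$-principal on $\tx_B$;
\item {\em complete} if it is principal and each end of $\Gamma$ lying in $B$
has a cut in $\tx_B$ disjoint from $E_u$.
\end{itemize}

Let $B$ be principal. Multiplying by powers of a function which cuts out $E_u$,
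we see that every $\Q$-principal divisor of $\tx$ restricts to a
$\Q$-principal divisor of $\tx_B$. Restricting the same function, we see that
every branch contained in $B$ is principal. Hence such a branch is complete if
$B$ is complete. Moreover,
\begin{equation}\label{triv}
\mbox{if $B$ is principal, $H_B=0$ and $\mu_B\in V_B$, then $B$ is trivial,}
\end{equation}
because in that case the image of $E_u$ is a smooth Cartier divisor of $X_B$.

\subsection{Exponents.}\label{exp}
Fix a vertex $u$ with branches $B_0,\dots,B_k$ and roots $u_0,\dots,u_k$. Put
$p_i=E_u\cap E_{u_i}$. We write $G_i,\mu_i,S_i,V_i,H_i,X_i$ for the objects
attached to $B_i$. The complement $B_i':=\Gamma\setminus B_i$ is a branch of
$u_i$ with root $u$; its group and monoid are denoted by $G_i'$ and $S_i'$. By
\eqref{amalg}, applied to $B_i'$, each $G_j$ with $j\neq i$ maps to $G_i'$, and
$\mu_j$ maps to $g_u$.

For an eigenfunction $f$ of $X$, put $\nu_i(f):=\nu_{B_i}(C_f\cap\tx_{B_i})$.
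Let $\Delta(f)$ be the divisor cut by $C_f$ on
$E_u\setminus\{p_0,\dots,p_k\}$, and let $|\Delta(f)|$ be its degree. The weight
of $f$ at $u$ is $\sum_j\nu_j(f)+|\Delta(f)|g_u$. It is determined by the
{\em exponent}
$$\varepsilon_{u,u_i}(f):=\Big(\nu_i(f),\ \sum_{j\neq i}\nu_j(f)+
|\Delta(f)|g_u\Big)\in G_i\oplus G_i'.$$
The exponents of all the eigenfunctions form a monoid $\Lambda_{u,u_i}$.

We say that $f$ is {\em concentrated at} $q\in E_u$ if, after all the $B_j$ are
contracted, $C_f$ meets $E_u$ at $q$ and nowhere else.

\subsection{Lemma.}\label{ratio} {\em (a) Let $f,f'$ have the same weight at
$u$. Then $\nu_i(f)-\nu_i(f')=n_i\mu_i$ with $n_i\in\Z$, and $f/f'$ restricts to
a rational function on $E_u$ with divisor $\sum n_ip_i+\Delta(f)-\Delta(f')$.

(b) The exponent depends only on the initial form. For each $i$, $\dim A^u_d$ is
the number of values taken by $\nu_i$, or by $\varepsilon_{u,u_i}$, on the
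eigenfunctions of weight $d$. A non-trivial combination of initial forms of
weight $d$ with distinct exponents is non-zero and has one of these exponents.

(c) Assume that $f,f'$ are concentrated at distinct points $q,q'$, both
different from $p_i$. Then $\nu_i(f'')=\mu_i$ for some eigenfunction $f''$.}

\begin{proof}
(a) The divisor of $f/f'$ is $l+C_f-C_{f'}$, where $l\in L$ and $m_u(l)=0$. The
part of $l$ supported on $B_i$ equals $\sum_{x\in B_i}(C_f-C_{f'},E_x)E_x^*$,
the duals being taken in $B_i$. Its class in $G_i$ is $m_{u_i}(l)\mu_i$. Hence
$n_i=m_{u_i}(l)+(C_f-C_{f'},E_u)_{p_i}$, which is the order of $(f/f')|_{E_u}$
at $p_i$.

(b) Division by a fixed eigenfunction of weight $d$ embeds $A_d^u$ into
$\C(E_u)$. By (a), the exponents of $f$ and $f'$ differ by $n_i(\mu_i,-g_u)$.
Thus, in a fixed weight, the exponent records exactly the order at $p_i$.

(c) Since $G(\Gamma,u)$ has rank one, after taking powers we can assume that $f$
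and $f'$ have the same weight. Then $(f/f')|_{E_u}$ has divisor $N(q-q')$ with
$N>0$, so it is unramified at $p_i$. Take $f''=f-cf'$, where $c$ is its value at
$p_i$.
\end{proof}

Part (a) of the next proposition is essentially contained in \cite{NW10}. We
deduce it from \ref{known}(c) in the form which we need.

\subsection{Proposition.}\label{loc} {\em Let $B$ be a complete branch of $u$
with root $w$.

(a) $V_B=S_B$, and $\sum_{\gamma\in S_B}t^\gamma=Z_B(t)$.

(b) Assume that $\delta_w=2$ and put $B_1=B\setminus w$. Choose a coordinate $z$
on $E_w$ such that $E_w$ meets $E_u$ at $0$ and $B_1$ at $\infty$. Let $D$ be a
$\Q$-principal divisor of $\tx_B$ not containing $E_u$. Let $\phi(z)$ be the
polynomial with $\phi(0)=1$ whose zero divisor is cut by $D$ on
$E_w\setminus\{0,\infty\}$. If $z^m$ occurs in $\phi$, then
$\nu_{B_1}(D)+(\deg\phi-m)\mu_{B_1}\in S_{B_1}$.}

\begin{proof}
After blowing up $E_u\cap E_w$ we can assume that $\delta_w=2$ in (a) as well.
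Then $w$ is an end of $B$, and $\tx_B$ satisfies the end curve condition. Let
$s$ and $x_e$ be eigenfunctions of $X_B$ defining $E_u$ and the other cuts. If
$s^ax^\alpha$ and $s^{a'}x^{\alpha'}$ have the same weight at $w$, then their
ratio restricts to a non-zero multiple of $z^{a-a'}$ on $E_w$. By
\ref{known}(c), the ring $A^w$ of $X_B$ therefore has a basis of monomials
indexed by the pairs $(a,\sum\alpha_eg_e)\in\N\times S_B$. Its Poincar\'e series
is $Z_B(t)/(1-t^{g_w})$, again by \ref{known}(c). This proves the formula in
(a).

Clearly $S_B\subset V_B$. Let $f$ be an eigenfunction of $X_B$ with
$f|_{E_u}\neq0$. If $C_f$ meets $E_u$, then the initial form of $f$ is a
combination of monomials divisible by $s$. Subtracting them increases $m_w(f)$
and does not change $f|_{E_u}$. By \eqref{order} this can be repeated only
finitely many times. So we can assume that $C_f$ does not meet $E_u$. Then
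$\nu_B(C_f)$ is the weight of $f$, and a monomial with $a=0$ occurs in the
initial form. Hence $\nu_B(C_f)\in S_B$.

For (b), write $D=C_f$ and expand the initial form of $f$ in the monomial basis.
The terms of the expansion correspond to the terms of $\phi$. If $y$ is the
monomial corresponding to $z^m$, then $(y/f)|_{E_w}$ is proportional to
$z^m/\phi$. By \ref{ratio}(a), the element in the statement equals
$\nu_{B_1}(C_y)$, which lies in $S_{B_1}$.
\end{proof}

\section{The defect and the Poincar\'e series}

\subsection{Definition.}\label{pivot}
Fix a vertex $v$. A branch (of any vertex) is {\em outer} if it does not contain
$v$. We call $v$ a {\em pivot} if
\begin{itemize}
\item[(P1)] all the branches of $v$ are principal;
\item[(P2)] every vertex has at most one singular outer branch.
\end{itemize}
Condition (P1) holds if the strict transform of some function meets $E_v$ and no
other exceptional curve. It implies that every outer branch is principal. Hence,
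if $v$ is a pivot and $B$ is a branch of $v$, then the root of $B$ is a pivot of
$\tx_B$.

In this section we use the notation of \ref{exp} for $u=v$. Restriction gives
surjective homomorphisms $h_i:G(\Gamma,v)\to H_i$.

\subsection{Proposition.}\label{add} {\em Assume (P1). For
$d=(h,n)\in G(\Gamma,v)$ with $n\gg0$ one has
\begin{equation}\label{add1}
\sum_{j\geq1}\big(z_v(h,n-j)-\dim A^v_{(h,n-j)}\big)=
\dd_h(X)-\sum_i\dd_{h_i(d)}(X_i).
\end{equation}
The limit $\ell(v):=\lim_{t\to1^-}(Z_v(t)-P_v(t))$ exists, and}
\begin{equation}\label{add2}
\dd(X)=\ell(v)+\sum_i\frac{|H|}{|H_i|}\,\dd(X_i).
\end{equation}

\begin{proof}
The $g_x$ generate $G(\Gamma,v)$ and have positive degrees. So for $n\gg0$ the
class $d$ has a representative $l'$ to which \ref{known}(d) applies. The
expression $\fs(l')-\sum\fs_i(l_i')$ does not change when $E_x$ ($x\neq v$) is
added to $l'$. Hence the formula \ref{known}(d) is valid for every
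representative of $d$.

Put $F:=E_v^*/m_v(E_v^*)$. Every $l'\in L'$ has the orthogonal decomposition
$l'=m_v(l')F+\sum l_i'$. We choose the representative
$l'=nF+\sum r_{h_i(d)}$; note that $l'\geq r_h$. If $f\in R_h$ is an
eigenfunction with $m_v(f)\geq n$, then $c(f)\geq nF$, since the restrictions
$c(f)_i$ are anti-nef, hence effective. Thus $c(f)-l'$ is integral with
coefficients $>-1$, that is, $c(f)\geq l'$. By Riemann--Roch,
\begin{align*}
\sum_{j\geq1}\dim A^v_{(h,n-j)}&=\dim H^0(\calo(-r_h))/H^0(\calo(-l'))\\
&=\chi(l')-\chi(r_h)+h^1(\calo(-r_h))-h^1(\calo(-l'))\\
&=\fs(l')-\dd_h(X)-h^1(\calo(-l')).
\end{align*}

Let $\sigma:\tx\to Y$ contract all the $B_i$, and put $C=\sigma(E_v)$. By (P1)
some positive multiple $NC$ is Cartier. Then $\calo_Y(-NC)$ is ample over $X$
and $\sigma^*(NC)=NF$. The chosen cycles $l'$ form finitely many classes modulo
$\Z NF$. By the projection formula and Serre vanishing,
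$H^1(Y,\sigma_*\calo(-l'))=0$ for $n\gg0$. Again by (P1), natural line bundles
restrict to natural line bundles of $\tx_{B_i}$. So the Leray sequence gives
$$h^1(\calo(-l'))=\sum_ih^1(\tx_{B_i},\calo(-r_{h_i(d)}))=
\sum_i\big(\fs_i(l_i')-\dd_{h_i(d)}(X_i)\big).$$
This proves \eqref{add1}.

For a series $\sum a_dt^d$ of polynomial growth with $\deg d\geq0$ one has
\begin{equation}\label{abel}
\sum_da_dt^{\deg d}=|\log t|\int_0^\infty\Big(\sum_{\deg d<\xi}a_d\Big)
t^\xi\,d\xi\qquad(0<t<1).
\end{equation}
For $Z_v-P_v$ and large $\xi$, the inner sum is the sum of \eqref{add1} over the
$|H|$ elements $d$ with $\xi\leq\deg d<\xi+1$. This is a periodic function of
$\xi$. Since each $h_i$ is a surjective homomorphism, its mean value is
$\dd(X)-\sum_i|H|\,\dd(X_i)/|H_i|$. Letting $t\to1$ we get \eqref{add2}.
\end{proof}

\subsection{}\label{upper}
Let $v$ be a pivot and $|\calv|>1$. Number the branches of $v$ so that
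$B_1,\dots,B_k$ are not singular, and put
$T:=\N g_v+\sum_{i\geq1}V_i\subset G_0'$. Since $\nu_i(f)\in V_i$ for every
eigenfunction $f$,
$$\Lambda_{v,u_0}\subset V_0\times T.$$
For $i\geq1$ we have $\mu_i\in V_i$. So $V_i$ is a union of sets
$a_i+\N\mu_i$, where the $a_i$ have distinct classes in $H_i$. As
$G_0'/\Z g_v=\bigoplus_{i\geq1}H_i$, each element of $T$ is uniquely of the form
$ng_v+\sum a_i$ with $n\in\N$. Therefore $V_0\times T$, graded by
$G(\Gamma,v)$, has generating series
\begin{equation}\label{bound}
(1-t^{g_v})^{\delta_v-2}\prod_{i=0}^kV_i(t),\qquad\mbox{where }
V_i(t):=\sum_{\gamma\in V_i}t^\gamma.
\end{equation}
By \ref{ratio}(b), the generating series of $\Lambda_{v,u_0}$ is $P_v$.

Assume now that all the $B_i$ are complete. Then $V_i=S_i$ by \ref{loc}(a). Also
$T=S_0'$, because either $v$ is an end or $g_v$ is the image of
$\mu_1\in S_1$. By \ref{loc}(a), the series \eqref{bound} equals $Z_v$. Hence,
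in this case,
\begin{equation}\label{missing}
\mbox{$Z_v-P_v$ is the generating series of
$(S_0\times S_0')\setminus\Lambda_{v,u_0}$.}
\end{equation}

\subsection{Proposition.}\label{ineq} {\em If $v$ is a pivot, then
$\ell(v)\geq0$ and $\dd(X)\geq0$.}

\begin{proof}
We use induction on $|\calv|$. If $|\calv|=1$, then $X$ is rational and both
numbers vanish by \ref{known}.

Let $B$ be a branch of $v$ with root $w$. Let $s$ be an eigenfunction of $X_B$
defining $E_v$, and put $b=m_w(s)=\deg g_w$. For each $\gamma\in V_B$ choose an
eigenfunction $f_\gamma$ of $X_B$ with value $\gamma$. Consider a non-trivial
combination, inside one eigenspace, of products $s^af_\gamma$ with
$ab+\deg\gamma<\xi$. Write it as $s^af$, where $a$ is the smallest exponent which
occurs. Then $f|_{E_v}$ has order $\deg\gamma$ for some $\gamma$ occurring with
this $a$. By \eqref{order}, $m_w(s^af)\leq ab+\deg\gamma<\xi$. So these products
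are linearly independent modulo the functions with $m_w\geq\xi$. If $P^B$
denotes the series $P_w$ of $X_B$, then \eqref{abel} gives
$$V_B(t)\leq(1-t^b)P^B(t)\qquad(0<t<1).$$

By induction, $P^B(t)\leq Z_B(t)/(1-t^b)+o(1)$ as $t\to1^-$. The function $Z_B$
is positive on $(0,1)$ and has a simple pole at $1$, since
$\sum_{x\in B}(\delta_x-2)=-1$. Hence
$$V_B(t)\leq Z_B(t)\big(1+o((1-t)^2)\big).$$
The map $G_B\to G(\Gamma,v)$ multiplies all degrees by the same positive
constant, so we can insert this into \eqref{bound}. We get
$P_v(t)\leq Z_v(t)(1+o((1-t)^2))$. Since $Z_v$ has a double pole at $1$, this
shows that $\ell(v)\geq0$. Finally, $\dd(X)\geq0$ by \eqref{add2} and induction.
\end{proof}

\section{Construction of the end curves}

\subsection{Definition.}\label{full}
Let $u,w$ be adjacent vertices. Let $B$ be the branch of $u$ with root $w$, and
put $B'=\Gamma\setminus B$. The oriented edge $(u,w)$ is {\em full} if
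$\Lambda_{u,w}=S_B\times S_{B'}$. It is {\em short} if
$\deg(\mu_B+g_w)>\deg g_e$ in $G_B$ for every end $e$ of $\Gamma$ lying in $B$.

\subsection{Lemma.}\label{edge} {\em If $(u,w)$ is full and short, then $(w,u)$
is full.}

\begin{proof}
Put $p=E_u\cap E_w$. For each end $e$ choose an eigenfunction $y_e$ such that
$\varepsilon_{u,w}(y_e)$ is the generator $g_e$ of $S_B\times S_{B'}$. If
$C_{y_e}$ contained $p$, then $\nu_B(C_{y_e})$ would have degree at least
$\deg(\mu_B+g_w)$. But it equals $g_e$ or $0$. Hence $p\notin C_{y_e}$.

For each $\gamma\in S_B\times S_{B'}$ fix a monomial $y^\gamma$ with exponent
$\gamma$. If $p\notin C_f$, then $\varepsilon_{u,w}(f)$ and
$\varepsilon_{w,u}(f)$ have the same two components, namely
$\sum_{x\in B}(C_f,E_x)g_x$ and $\sum_{x\in B'}(C_f,E_x)g_x$. So, up to the order
of the factors, $\varepsilon_{w,u}(y^\gamma)=\gamma$.

It remains to show that no other exponents occur. Let $f\in R_h$ be an
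eigenfunction. The initial forms of the $y^\gamma$ are a basis of $A^u$. Hence
$f=\sum c_\gamma y^\gamma+f'$ in $R_h$, where the sum is finite and $m_u(f')$ is
as large as we wish. The ratio $m_w/m_u$ has a positive lower bound on the cone
spanned by the $E_x^*$. So we can assume that $m_w(f')>m_w(f)$. Then $f$ and
$\sum c_\gamma y^\gamma$ have the same initial form at $w$. By \ref{ratio}(b),
$\varepsilon_{w,u}(f)$ is one of the $\gamma$.
\end{proof}

\subsection{Lemma.}\label{vertex} {\em Let $u$ be a vertex with branches
$B_0,\dots,B_k$, where $k\geq1$. Assume that $B_1,\dots,B_k$ are complete and
non-trivial. Assume also that either none of them is singular, or $B_0'$ is
complete. If $(u,u_0)$ is full, then $(u,u_i)$ is full for every $i$.}

\begin{proof}
For every eigenfunction $f$ and every $j$ we have $\nu_j(f)\in S_j$. For $j=0$
this follows from fullness, and for $j\geq1$ from \ref{loc}(a). For each end
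$e\in B_j$ we will find an eigenfunction $y_e$ which is concentrated at $p_j$
and has $\nu_j(y_e)=g_e$. If $j=0$, any eigenfunction with
$\varepsilon_{u,u_0}=(g_e,0)$ has these properties.

\medskip\noindent
(I). {\em Assume that $k\geq2$.}

First, $\mu_i\in S_i$ for $i\geq1$. This needs a proof only when $B_0'$ is
complete. In that case apply \ref{ratio}(c) on $\tx_{B_0'}$ to the
eigenfunctions defining $E_{u_0}$ and a cut of an end in some $B_j$,
$j\neq0,i$. It gives $\mu_i\in V_i=S_i$.

Let $i\geq1$ and $\gamma\in S_i$, and let $f$ be an eigenfunction whose weight at
$u$ is the image of $\gamma$. By \eqref{amalg}, $\nu_j(f)=n_j\mu_j$ for
$j\neq i$, where $n_j\in\N$, and
\begin{equation}\label{shift}
\nu_i(f)=\gamma-n\mu_i\in S_i,\qquad n=|\Delta(f)|+\sum_{j\neq i}n_j\geq0.
\end{equation}
If $n=0$ and $\gamma\neq0$, then $f$ is concentrated at $p_i$.

Next we show that $\mu_0\in S_0$. By \eqref{triv}, $H_i\neq0$ for $i\geq1$. Since
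$S_i$ generates $G_i$, it meets a non-zero coset of $\Z\mu_i$. Let $\gamma_i$ be
its element of least degree in that coset. By fullness there is $f_i$ with
$\varepsilon_{u,u_0}(f_i)=(0,\gamma_i)$. By \eqref{shift}, $f_i$ is concentrated
at $p_i$. Applying \ref{ratio}(c) to $f_1$ and $f_2$, we get an eigenfunction
with $\nu_0=\mu_0$. Hence $\mu_0\in S_0$.

Now let $e\in B_i$ be an end, $i\geq1$, and let $N$ be the largest integer with
$g_e-N\mu_i\in S_i$. The elements $(m\mu_0,g_e-mg_u)$, $0\leq m\leq N$, belong to
$S_0\times S_0'=\Lambda_{u,u_0}$. So $\dim A^u_{g_e}\geq N+1$, and $\nu_i$ takes
at least $N+1$ values in weight $g_e$. By \eqref{shift} these values have the
form $g_e-n\mu_i$ with $0\leq n\leq N$. Thus $n=0$ occurs, and this gives $y_e$.

The monomials in the $y_e$ show that $S_i\times S_i'\subset\Lambda_{u,u_i}$. The
opposite inclusion holds since $\nu_j(f)\in S_j$ for all $j$, and since $g_u$,
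being the image of $\mu_0\in S_0$, lies in $S_i'$.

\medskip\noindent
(II). {\em Assume that $k=1$.}

By \eqref{amalg} we can identify $G_0'=G_1$ and $G_1'=G_0$. Write
$$\varepsilon(f):=\varepsilon_{u,u_0}(f)=
\big(\nu_0(f),\ \nu_1(f)+|\Delta(f)|\mu_1\big).$$
Choose a coordinate $z$ on $E_u$ with $p_0=0$ and $p_1=\infty$. Let $\phi_f$ be
the polynomial with zero divisor $\Delta(f)$ and $\phi_f(0)=1$. It is
multiplicative in $f$, and it has the following two properties.
\begin{itemize}
\item[(A)] If $\varepsilon(f')=\varepsilon(f)+m(\mu_0,-\mu_1)$, then
$(f'/f)|_{E_u}$ is proportional to $z^m\phi_{f'}/\phi_f$.
\item[(B)] If $\varepsilon(f)=(\alpha,\beta)$ and $z^m$ occurs in $\phi_f$, then
$\beta-m\mu_1\in S_1$.
\end{itemize}
Indeed, (A) is \ref{ratio}(a). The element in (B) equals
$\nu_1(f)+(|\Delta(f)|-m)\mu_1$. It clearly lies in $S_1$ if $B_1$ is not
singular. If $B_0'$ is complete, it lies in $S_1$ by \ref{loc}(b).

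For each end $e\in B_1$ choose $y_e$ with $\varepsilon(y_e)=(0,g_e)$ such that
the order of $\phi_{y_e}-1$ at $0$ is maximal, possibly infinite. This is
possible since the degree of $\phi_{y_e}$ is at most $\deg g_e$. We claim that
$\phi_{y_e}=1$ for all these $e$.

Suppose not. Let $m$ be the smallest of these orders, attained at the end $e_0$.
Write $\phi_{y_e}=1+c_ez^m+\cdots$, so that $c_{e_0}\neq0$. By (B),
$g_{e_0}-m\mu_1\in S_1$. If $m\mu_0$ were in $S_0$, fullness would give an
eigenfunction with exponent $(m\mu_0,g_{e_0}-m\mu_1)$. By (A), subtracting a
multiple of it from $y_{e_0}$ would cancel the term $c_{e_0}z^m$, contrary to the
choice of $y_{e_0}$. Hence $m\mu_0\notin S_0$.

For any end $e\in B_1$ there are positive integers $n,n_0$ with
$ng_e=n_0g_{e_0}$. If $nc_e\neq n_0c_{e_0}$, then a suitable difference
$y_e^n-cy_{e_0}^{n_0}$ has $\nu_0=m\mu_0$, by (A) and \ref{ratio}(a). This is
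impossible. Thus $c_e\neq0$ for every $e$, and (B) gives $g_e-m\mu_1\in S_1$ for
all the generators $g_e$ of $S_1$. So every non-zero element of $S_1$ remains in
$S_1$ when $m\mu_1$ is subtracted. By descent on the degree, $S_1=\N m\mu_1$.
Since $S_1$ generates $G_1$, we get $m=1$, $H_1=0$ and $\mu_1\in S_1$. By
\eqref{triv}, $B_1$ is trivial. This contradiction proves the claim.

Hence $\Delta(y_e)=0$ for all the ends $e$ of $\Gamma$. So the exponents of a
monomial in the $y_e$ with respect to $(u,u_0)$ and $(u,u_1)$ agree, up to the
order of the factors. Choose one monomial for each element of $S_0\times S_1$.
Their initial forms are a basis of $A^u$, and $(u,u_1)$ is full by
\ref{ratio}(b).
\end{proof}

\subsection{Proposition.}\label{ecc} {\em Let $v$ be a pivot with $\ell(v)=0$,
and let $|\calv|>1$. Assume that the branches of $v$ are complete and that no
outer branch is trivial. Then $\tx$ satisfies the end curve condition.}

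\begin{proof}
Call an oriented edge {\em outward} if it points away from $v$. We first reduce
to the case when all the outward edges are short.

Blow up an outward edge $(u,w)$, and let $\theta$ be the new vertex. This changes
neither $\ell(v)$ nor the end curve condition. It does not change the pair
$(X_B,\mbox{image of }E_x)$ for any outer branch $B$ of an old vertex $x$. The
vertex $\theta$ has only one outer branch. This branch is not trivial, for
otherwise its contraction would turn $E_\theta$ into an exceptional curve with
non-negative self-intersection. So all the hypotheses are preserved.

Let $B$ be the branch of $u$ with root $w$, and put $(a,b)=(\mu_B,g_w)$. By
\ref{br}, the groups attached to the two new outward edges are identified with
$G_B$. The identification preserves the $g_e$, and it preserves the degree up to
a positive factor. The corresponding pairs are $(a,a+b)$ and $(a+b,b)$. So after
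blowing up all the edges sufficiently many times, every outward edge is short.

By \eqref{missing}, $\ell(v)$ is the number of elements of
$(S_0\times S_0')\setminus\Lambda_{v,u_0}$. Hence $(v,u_0)$ is full. Since
$B_1,\dots,B_k$ are not singular, every $(v,u_i)$ is full by \ref{vertex}.

Now let $(u,w)$ be a full outward edge. By \ref{edge}, $(w,u)$ is full. All the
outer branches are complete. So \ref{vertex} applies at $w$, with $B_0$ the
branch containing $u$, and all the outward edges starting at $w$ are full. By
induction on the distance from $v$, every oriented edge is full.

Finally, let $e$ be an end and $u$ its neighbour. Since $(e,u)$ is full, there is
an eigenfunction $f$ with $\varepsilon_{e,u}(f)=(0,g_e)$. Then $C_f$ meets only
$E_e$, and $(C_f,E_e)=1$. Thus $C_f$ is a cut of $E_e$.
\end{proof}

\section{The main theorem}

\subsection{Theorem.}\label{main} {\em Assume that some good resolution of $\x$
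has a pivot. Then $\dd(X)\geq0$, and the following statements are equivalent:
\begin{itemize}
\item[(1)] $\dd(X)=0$;
\item[(2)] $\dd_h(X)=0$ for all $h\in H$;
\item[(3)] $\x$ is a splice quotient.
\end{itemize}}

\begin{proof}
The inequality is \ref{ineq}. The implication (3)$\Rightarrow$(2) is
\ref{known}(b), and (2)$\Rightarrow$(1) is clear.

Assume (1), and let $v$ be a pivot. Contracting a trivial outer branch gives
another good resolution with pivot $v$. So we can assume that no outer branch is
trivial. Under this assumption we prove, by induction on $|\calv|$, that $\tx$
satisfies the end curve condition. Then (3) follows from \ref{known}(a).

If $|\calv|=1$, then $X$ is rational and every transversal disc is a cut.
Otherwise, all the terms on the right hand side of \eqref{add2} are non-negative
by \ref{ineq}. Hence $\ell(v)=0$ and $\dd(X_i)=0$ for every $i$. The resolution
$\tx_{B_i}$ has the pivot $u_i$ and no trivial outer branch. By induction it
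satisfies the end curve condition. Together with (P1), this shows that $B_i$ is
complete. Now apply \ref{ecc}.
\end{proof}

\subsection{Proof of the Main Theorem.}\label{cases}
We can assume that $|\calv|>1$. In each case we find a pivot.

(i) By definition, there is a vertex $v$ such that $\Gamma$ becomes a rational
graph $\Gamma'$ when $E_v^2$ is decreased. All the outer branches are rational,
hence complete; in particular (P1) holds. Let $B$ be an outer branch of a vertex
$u$, with root $w$ and fundamental cycle $Z$. Artin's criterion \cite{Artin},
applied in $\Gamma'$, gives $1\leq\chi(Z+E_u)=2-m_w(Z)$. So $m_w(Z)=1$. Take an
effective divisor $D$ on $\tx_B$, with no component in $E$ and disjoint from
$E_u$, such that $(D,E_x)=-(Z,E_x)$ for $x\in B$. It is $\Q$-principal, and
$\nu_B(D)=(0,1)=\mu_B$. Thus no outer branch is singular.

(ii) Let $v$ be any end; then (P1) holds. Condition (P2) has to be checked only
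at the nodes. Let $B_i$ be an outer branch of a node $u$. Choose two other
branches of $u$ and an end in each. The functions of these ends satisfy the
hypothesis of \ref{ratio}(c). Hence $\mu_i\in V_i$.

(iii) Again (P1) holds. At each vertex $u$, at most one outer branch contains a
node. Any other outer branch is a string attached to $u$ by its first vertex. It
contracts to a cyclic quotient singularity or to a smooth point, in which $E_u$
becomes the image of a coordinate axis. This curve is smooth. \qed

\subsection{Corollary.}\label{AR} {\em Let $\Gamma$ be an almost rational
graph with link $M$.

(a) A $\Q$-Gorenstein singularity with graph $\Gamma$ satisfies the strong
version of the conjecture of \cite{Line} if and only if it is a splice quotient.

(b) If a singularity with graph $\Gamma$ has $\dd_h=0$ for the classes
$h=[E_e^*]$ of the ends, then it is a splice quotient, and $\dd_h=0$ for all $h$.

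(c) There is a singularity with link $M$ which attains all the Seiberg--Witten
bounds if and only if the minimal good graph of $M$ satisfies the semigroup and
congruence conditions of \cite{NW05}.

(d) Assume that $M$ is an integral homology sphere. Then
$p_g=-\lambda(M)-(K^2+|\calv|)/8$ holds exactly for the singularities of splice
type. In particular, a complete intersection with link $M$ satisfies the Casson
Invariant Conjecture \cite{NW90} if and only if it is of splice type.}

\begin{proof}
(a) The inequalities for arbitrary line bundles hold by \cite[5.5]{Line}. The
identities are equivalent to the vanishing of all the $\dd_h$ \cite[5.6]{Line}.

(b) Take $v$ as in \ref{cases}(i). The $X_i$ are rational. By \eqref{add1} and
\eqref{missing}, $\dd_h(X)$ is the number of elements of class $h$ in
$(S_0\times S_0')\setminus\Lambda_{v,u_0}$. So the hypothesis implies that the
monoid $\Lambda_{v,u_0}$ contains all the generators $g_e$. Hence $\dd(X)=0$.

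(c) These conditions characterize the graphs of splice quotients.

(d) Here $X_a=X$. For a complete intersection, the signature of the Milnor fiber
is $-8p_g-K^2-|\calv|$ (Durfee's formula, cf.\ \cite{NW90}), and the conjecture
states that it equals $8\lambda(M)$.
\end{proof}

\subsection{Example.}\label{ex1}
Take two adjacent vertices $v$ and $u$ with self-intersections $-1$ and $-7$, and
attach to each of them two ends with self-intersections $-2$ and $-3$. This graph
is unimodular. It is almost rational, since it becomes rational for
$E_v^2=-3$. Its splice diagram has weights $(2,3,37)$ at $v$ and $(2,3,1)$ at
$u$. One finds $\lambda(M)=-6$ and $K^2+|\calv|=-8$, so the Seiberg--Witten bound
is $7$. The semigroup condition fails at $u$, since $1\notin\langle2,3\rangle$.
By \ref{AR}, $p_g\leq6$ for {\em every} analytic structure on this graph.

\subsection{Example.}\label{ex2}
We show that (P2) cannot be omitted from \ref{main}, even for Gorenstein
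singularities with integral homology sphere link. (A non-Gorenstein example is
the Kodaira singularity of \cite{NO2}. For roots of the hyperplane bundle of a
cuspidal plane curve, compare \cite{Stevens}.)

Let $C$ be the plane quartic with three ordinary cusps. Since
$Pic^0(C)=\C^3$, there is a unique line bundle $N$ with $N^4=\omega_C$. As $C$
has no flex, $h^0(N)=0$. The bitangent of $C$ gives $h^0(N^2)=1$. Therefore
$$\sum_{n\geq0}h^0(N^n)t^n=1+t^2+t^3+3t^4+\sum_{n\geq5}(n-2)t^n.$$

Let $Y_0$ be the total space of $N^{-1}$; then $\omega_{Y_0}=\calo(-5C)$. Near a
cusp, $Y_0$ is given by $x^2=y^3$ in coordinates $(x,y,s)$, and $C=\{s=0\}$. At
each cusp replace this piece by $x^2=y^3+s^7$, glued over an annulus of $C$ by
$x\mapsto x\sqrt{1+s^7/y^3}$. We obtain a normal Gorenstein surface $Y$, which
contains the same thickening $7C$ as $Y_0$. Since $C^2=-1$, the curve $C$
contracts to a normal singularity $\x$. The three singular points $X_i$ of $Y$
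are Brieskorn singularities of type $(2,3,7)$, and $C$ is rational and unibranch.
Hence the link of $\x$ is an integral homology sphere.

Because $H^1(N^n)=0$ for $n\geq5$, the trivialization of $\omega_Y(5C)$ on $6C$
extends to $Y$. So $\x$ is Gorenstein. For the same reason every function on $7C$
extends to $Y$, and every section of every $N^n$ is the initial form of a
function. Let $v$ be the vertex of $C$ in the minimal good resolution. It
satisfies (P1), and $P_v$ is the series displayed above. On the other hand,
$$Z_v(t)=\frac{(1-t+t^2)^3}{(1-t)^2}=P_v(t)-t(1-t)^2.$$
Thus $\ell(v)=0$. As $\dd(X_i)=0$, formula \eqref{add2} gives $\dd(X)=0$.
Explicitly, $p_g=9$, $\lambda(M)=-6$ and $K^2+|\calv|=-24$. But $P_v\neq Z_v$, so
$\x$ is not a splice quotient, by \ref{known}(a) and (c).

\subsection{Remark.}
We do not know whether (P1) can be omitted from \ref{main}, or whether the
inequality $(*)$ holds for every singularity with rational homology sphere link.

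\end{document}
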